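\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nC}{\mathbb C}
\newcommand{\nR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\M}[1]{\mathsf{#1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
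\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Expansions in root vectors]{Expansions in root vectors of indefinite Sturm-Liouville problems with no conditions at the turning points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what remains of the expansion theorem for a regular indefinite Sturm-Liouville problem when nothing is assumed about the weight near its turning points. The boundary conditions may depend affinely on the eigenparameter, and certain coupled conditions count as one more turning point. With one turning point, an explicit linear method sums the expansion of every vector in the weighted Hilbert space, although no method independent of the weight does so. With $n$ turning points, spectral synthesis holds up to a defect of at most $n-1$, and this bound is attained for every $n$. In particular, with two turning points a nonzero function can be orthogonal to every term of its own expansion.
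\end{abstract}

\maketitle

\section{Introduction}

Let $r(x)=x^{-1}(1-\log|x|)^{-2}$ and take the problem
\begin{equation}\label{ex}
-f''=\lambda\, r f \quad\text{on } [-1,1],\qquad f(-1)=f(1)=0 .
\end{equation}
Its eigenvalues are real and simple, and its eigenfunctions $u_j$ span a dense subspace of $L_{2,|r|}=L_{2,|r|}(-1,1)$. With $[f,g]=\int_{-1}^1 f\bar g\,r$, every $f$ in this space has the formal expansion
\[
f\sim\sum_j \frac{[f,u_j]}{[u_j,u_j]}\,u_j .
\]
By Parfenov's criterion \cite{P} (see \cite[Section~3]{CFK} for this weight), no normalization turns the $u_j$ into a Riesz basis. Can $f$ nevertheless be computed from the terms of its expansion? Completeness does not even tell us that $f$ lies in their closed span. We shall see that the answer is yes, for this and every other weight which changes sign once, and that it can be no for a weight which changes sign twice.

Our setting is the equation
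\begin{equation}\label{sl}
-(pf')'+qf=\lambda\, r f\quad\text{on } [-1,1],
\end{equation}
where $1/p,q,r$ are real and integrable, $p>0$ and $r\ne0$ almost everywhere, and $r$ changes sign at finitely many points. The boundary conditions are self-adjoint and of the form
\begin{equation}\label{bc}
\M L\,\V b(f)=\M 0,\qquad \M M\,\V b(f)=\lambda\,\M N\,\V b(f),
\end{equation}
with $\V b(f)=[\,f(-1)\ \ f(1)\ \ (pf')(-1)\ \ (pf')(1)\,]^T$. Here $\M M$ and $\M N$ have $\nu\in\{0,1,2\}$ rows and $\M L$ has $2-\nu$ rows. Binding and \'Curgus \cite{BC} represent this problem by a self-adjoint operator $A$ in a Krein space $L_{2,r}\oplus\nC^\nu_\Delta$, and prove an expansion theorem in the form domain of $A$.

Expansion theorems in the whole space have been sought through the Riesz basis property. Beals \cite{Be} and \'Curgus and Langer \cite{CL} obtained it from regularity conditions on $r$ at the turning points. Binding and \'Curgus treated $\nu=1$ in \cite{BC2} and $\nu=2$ in \cite{BC3}, in most cases with further conditions at $\pm1$. Volkmer \cite{V} showed that the property can fail, and explicit examples followed in \cite{AP,F}. Under coupled boundary conditions the boundary can cause failure as well \cite{BC1}. Criteria are given in \cite{P,K} for odd weights and in \cite{CFK,CDT} for some other classes. These papers decide whether there is a Riesz basis. Our question is what happens to the expansions when there is none.

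The weakest thing one can ask is that each vector lie in the closed span of the terms of its expansion. This is hereditary completeness, which Markus \cite{Ma} tied to spectral synthesis. It does not follow from completeness of a system and of its biorthogonal system. It can fail for exponentials, with defect at most one \cite{BBB}, and for rank one perturbations of compact self-adjoint operators \cite{BY}. We are not aware of earlier results on this question for \eqref{sl} in the absence of a Riesz basis, or of a regular Sturm-Liouville problem for which the answer was known to be negative.

Everything turns out to depend on the number $n$ of turning points, where the boundary is counted if it couples two endpoints at which $r$ has opposite signs (Definition~\ref{dn}). In Section~\ref{sdec} we decouple the problem at these points, so that $A^{-1}$ becomes a positive rank $n$ perturbation of an operator with a Riesz basis. We then work with the resolvent and the Weyl function on the imaginary axis, as was done for the Riesz basis property in \cite{K,CDT}, following Veseli\'c \cite{Ve}. The new point is to compare the values at $iy$ and $-iy$ after clearing the Weyl function from the denominator. No lower bound for that function is then needed.

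Section~\ref{sone} treats $n=1$. Theorem~\ref{tone} gives a linear method which sums the expansion of every vector, whatever the coefficients. In Section~\ref{sseveral} we show that in general hereditary completeness fails by at most $n-1$ dimensions (Theorem~\ref{tbound}). Section~\ref{sex} shows that both results are sharp. By Theorem~\ref{tex} the defect $n-1$ occurs for every $n$, and the defect $1$ occurs for an antiperiodic problem with $x\,r(x)>0$. By Theorem~\ref{tnomethod} the method of Theorem~\ref{tone} has to depend on the weight: partial sums, Riesz means and Abel means each fail for some weight with one turning point. The consequences for the problems of \cite{BC3} are collected in Corollary~\ref{cbc}.

\section{The operator and its form domain}\label{sop}

We assume that \eqref{bc} satisfies the nondegeneracy and self-adjointness conditions of \cite{BC}; for $\nu=1,2$ they are Condition~2.1 of \cite{BC2} and of \cite{BC3}. They determine a nonsingular Hermitian $\nu\times\nu$ matrix $\Delta$. The Krein space $\cK=L_{2,r}\oplus\nC^\nu_\Delta$ has the inner product
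\[
[(f,\V v),(g,\V w)]=\int_{-1}^1 f\bar g\,r+\V w^*\Delta\V v
\]
and the topology of $L_{2,|r|}\oplus\nC^\nu_{|\Delta|}$. Krein space adjoints are written $X^{[*]}$. The operator $A$ sends $(f,\M N\V b(f))$ to $\bigl(r^{-1}(-(pf')'+qf),\M M\V b(f)\bigr)$, for $f$ in the maximal domain with $\M L\V b(f)=\M 0$. We need the following facts from \cite[Theorems 3.3, 4.1 and 4.2]{BC} and \cite{CN}.

\begin{enumerate}[(a)]
\item The form $[A\,\cdot,\cdot]$ is bounded below and closable. Its closure $\fa$ has the domain
\begin{equation}\label{fd}
\cF=\bigl\{(f,\V v): f\in\cF_{\max},\ (f(-1),f(1),\V v)\in\cZ\bigr\},
\end{equation}
which is compactly embedded in $\cK$. Here $\cF_{\max}$ consists of the absolutely continuous $f$ with $\int p|f'|^2<\infty$, and $\cZ$ is a subspace of $\nC^2\oplus\nC^\nu$ which projects onto $\nC^\nu$.
\item The spectrum of $A$ is discrete. Let $P_\lambda$ be the Riesz projection onto the root subspace at $\lambda$. There is a finite set $\Sigma$ of eigenvalues such that $P_\Sigma=\sum_{\lambda\in\Sigma}P_\lambda$ is self-adjoint in $\cK$ and $A$ is uniformly positive on $\ker P_\Sigma$.
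\end{enumerate}

\begin{definition}\label{dn}
A point of $(-1,1)$ at which $r$ changes sign is a \emph{turning point}. The boundary is counted as one further turning point if $r$ has opposite signs near $-1$ and $1$, and the space
\[
\cZ_0=\{\xi\in\nC^2:(\xi,0)\in\cZ\}
\]
is spanned by a single vector with two nonzero entries. The total number of turning points is denoted by $n$. We assume $n\ge1$.
\end{definition}

Thus the boundary is never counted for separated conditions, and it is counted for the antiperiodic problem with $x\,r(x)>0$.

\begin{definition}\label{ddef}
We say that $A$ has the \emph{expansion property} if there are numbers $\sigma_N(\lambda)$, finitely many of them nonzero for each $N$, such that
\[
\lim_{N\to\infty}\sum_\lambda\sigma_N(\lambda)P_\lambda u=u\qquad\text{for all } u\in\cK .
\]
For a set $S$ of eigenvalues, let $\cL_S$ be the closed span of the root subspaces at the points of $S$, and let
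\[
\cL^S=\{u\in\cK: P_\lambda u=0\text{ for all }\lambda\notin S\}.
\]
The \emph{defect} of $A$ is $\sup_S\dim(\cL^S/\cL_S)$.
\end{definition}

The expansion property implies that the defect is zero. It also implies spectral synthesis: a closed subspace invariant under the resolvent is invariant under each $P_\lambda$, and so is spanned by root vectors. If the defect is positive, then some nonzero $u\in\cL^S$ is orthogonal to $\cL_S$ in the Hilbert space inner product. Such a $u$ is orthogonal to every term $P_\lambda u$, and no choice of multipliers can recover it.

\begin{remark}\label{rpos}
In proving the expansion property or bounding the defect we may assume that $A$ is uniformly positive. Indeed, replace $A$ on the finite dimensional space $P_\Sigma\cK$ by $\theta J'$, where $J'$ is a fundamental symmetry of that space, $\theta>0$, and $\pm\theta$ are not eigenvalues of $A$. The new operator is uniformly positive and differs from $A$ by a bounded operator, so its form domain is still \eqref{fd}. The projections $P_\lambda$, $\lambda\notin\Sigma$, are unchanged. Since $P_\Sigma$ splits both $\cL^S$ and $\cL_S$, the dimension of $\cL^S/\cL_S$ depends only on $S\setminus\Sigma$. For the expansion property we put $\sigma_N=1$ on $\Sigma$.
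\end{remark}

If $A$ is uniformly positive, then $T=A^{-1}$ satisfies $\fa(Tu,v)=[u,v]$ for $u\in\cK$, $v\in\cF$. Hence $T$ is compact, self-adjoint and injective in the Hilbert space $(\cF,\fa)$, and
\begin{equation}\label{Fexp}
u=\sum_\lambda P_\lambda u\quad\text{for } u\in\cF,\text{ as an orthogonal series in }(\cF,\fa).
\end{equation}
In particular the eigenvectors are complete in $\cK$. We shall also use the following criterion of \'Curgus \cite[Theorem~3.2]{C}; cf.\ \cite[Theorem~2.2]{BC3}.

\begin{theorem}\label{W}
A uniformly positive self-adjoint operator with compact inverse in a Krein space has a Riesz basis of eigenvectors if and only if some bounded, boundedly invertible, positive operator $W$ maps its form domain into itself.
\end{theorem}

\section{Decoupling at the turning points and associated operator}\label{sdec}

The proofs in Sections~\ref{sone} and~\ref{sseveral} use the turning points only through the following condition.

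\begin{condition}\label{cdec}
The operator $A$ is uniformly positive, and $\cF$ has a closed subspace $\cF_0$ of codimension $n$ which is dense in $\cK$, and for which
\[
\cG=\{f:(f,0)\in\cF_0\}
\]
is invariant under some fundamental symmetry $J_0$ of $L_{2,r}$.
\end{condition}

\begin{lemma}\label{ldec}
Condition~\ref{cdec} holds for every uniformly positive operator with the form domain \eqref{fd}, with $n$ as in Definition~\ref{dn}.
\end{lemma}

\begin{proof}
Put $\cZ'=\cZ$, unless the boundary is a turning point. In that case let $\cZ'$ be a complement of $\cZ_0\oplus\{0\}$ in $\cZ$. Let $\cF_0$ consist of those $(f,\V v)\in\cF$ for which $f$ vanishes at the interior turning points and $(f(-1),f(1),\V v)\in\cZ'$. This subspace is closed and has codimension $n$. It is dense in $\cK$ because $\cZ'$ projects onto $\nC^\nu$. The boundary values of the functions in $\cG$ form a subspace of $\nC^2$. If $r$ has opposite signs near $\pm1$, this subspace is $\{0\}$, $\nC^2$ or a coordinate axis. So in all cases $\cG$ is invariant under multiplication by $\sgn r$.
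\end{proof}

For the rest of this section we assume Condition~\ref{cdec}. Let $A_0$ be the uniformly positive operator defined by the restriction of $\fa$ to $\cF_0$. If $\nu=0$, the next result is immediate from Theorem~\ref{W}. For $\nu>0$ we use a block matrix of the shape introduced in \cite[Section~6]{BC3}, with a triangular truncation in place of the integral kernel constructed there.

\begin{proposition}\label{pA0}
The operator $A_0$ has a Riesz basis of eigenvectors.
\end{proposition}

\begin{proof}
Put $J_1=\sgn\Delta$. Norms in this proof come from the fundamental symmetry $J=J_0\oplus J_1$, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Since $\cF_0$ is dense, there is a linear map $\gamma:\nC^\nu\to L_{2,r}$ with $\|\gamma\|_2\le1/10$ and $(\gamma\V v,\V v)\in\cF_0$ for all $\V v$. Then $(f,\V v)\in\cF_0$ if and only if $f-\gamma\V v\in\cG$. In particular $\cG$ is dense in $L_{2,r}$.

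The form $\fa(f,f)+\fa(J_0f,J_0f)$ on $\cG$ is closed and invariant under $J_0$. Hence there are an orthonormal basis $(\phi_j)$ of eigenvectors of $J_0$, and numbers $0<\omega_1\le\omega_2\le\cdots$, such that
\[
\cG=\Bigl\{\sum c_j\phi_j:\sum\omega_j|c_j|^2<\infty\Bigr\}.
\]
For a Hilbert-Schmidt operator $Y$, let $\cU(Y)$ be the part of its matrix above the diagonal plus half of the diagonal. Then $\|\cU(Y)\|_2\le\|Y\|_2$, and $\cU(Y)\cG\subset\cG$ because the $\omega_j$ increase. Moreover $\cU(Y)^{[*]}=Y^{[*]}-\cU(Y^{[*]})$.

Consider the real-linear equation
\begin{equation}\label{eqZ}
Z=\gamma J_1-J_0\gamma+\cU(Y)\gamma,\qquad Y=\gamma Z^{[*]}-Z\gamma^{[*]},
\end{equation}
for $Z:\nC^\nu_\Delta\to L_{2,r}$. Since $\|\cU(Y)\gamma\|_2\le\|Z\|_2/50$, it has a solution with $\|Z\|_2\le1/4$. As $Y^{[*]}=-Y$, the operator $K=\gamma Z^{[*]}-\cU(Y)$ satisfies $K^{[*]}=K$, and $\|K\|\le 3/40$. Therefore
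\[
W=\begin{bmatrix}J_0+K&Z\\ Z^{[*]}&J_1\end{bmatrix}
\]
is self-adjoint in $\cK$ with $\|W-J\|<1$, so it is positive and boundedly invertible. Let $f=f_0+\gamma\V v$ with $f_0\in\cG$, and put $(g,\V w)=W(f,\V v)$. By \eqref{eqZ},
\[
g-\gamma\V w=(J_0-\cU(Y))f+(Z-\gamma J_1)\V v=(J_0-\cU(Y))f_0\in\cG .
\]
Thus $W\cF_0\subset\cF_0$, and Theorem~\ref{W} applies.
\end{proof}

Choose this basis so that $A_0e_k=\lambda_ke_k$ and $[e_j,e_k]=\delta_{jk}\sgn\lambda_k$. In this and the next two sections we use the equivalent norm $\|\sum u_ke_k\|^2=\sum|u_k|^2$ on $\cK$.

Let $\Gamma$ be an isometry of $\nC^n$ onto the $\fa$-orthogonal complement of $\cF_0$ in $\cF$, regarded as a map into $\cK$. Put $T_0=A_0^{-1}$. Then $T_0u$ is the $\fa$-orthogonal projection of $Tu$ onto $\cF_0$, and so
\begin{equation}\label{rank}
T=T_0+\Gamma\Gamma^{[*]}.
\end{equation}
For nonreal $z$ put $R(z)=(I-zT)^{-1}$ and $R_0(z)=(I-zT_0)^{-1}$. The vectors $a_k=\Gamma^{[*]}e_k\in\nC^n$ satisfy $\sum|a_k|^2<\infty$. For $u=\sum u_ke_k$ define
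\begin{align*}
\hat u(z)&=\Gamma^{[*]}R_0(z)u=\sum_k\frac{\lambda_k}{\lambda_k-z}\,u_ka_k,\\
H(z)&=\Gamma^{[*]}R_0(z)\Gamma-\frac1z\,I=\sum_k\frac{|\lambda_k|}{\lambda_k-z}\,a_ka_k^*-\frac1z\,I .
\end{align*}
For $y>0$ put $\kappa_k(y)=y|\lambda_k|/(\lambda_k^2+y^2)$ and
\[
D(y)=\frac{H(iy)-H(-iy)}{2i}=\frac1y\,I+\sum_k\kappa_k(y)a_ka_k^*,\qquad
\epsilon_u(y)^2=\sum_k\kappa_k(y)|u_k|^2 .
\]

\begin{lemma}\label{lest}
Let $u,v\in\cK$, $\xi\in\nC^n$ and $y>0$, and put $d(y)=(\xi^*D(y)\xi)^{1/2}$. Then the following hold.
\begin{enumerate}[\rm(a)]
\item $[R(z)u,v]=[R_0(z)u,v]-\hat v(\bar z)^*H(z)^{-1}\hat u(z)$ for $z=\pm iy$.
\item $|\xi^*(\hat u(iy)-\hat u(-iy))|\le2\epsilon_u(y)d(y)$ and $\bigl|y\frac{d}{dy}\xi^*\hat u(iy)\bigr|\le\epsilon_u(y)d(y)$.
\item $|[(R_0(iy)-R_0(-iy))u,v]|\le2\epsilon_u(y)\epsilon_v(y)$.
\item $\int_0^\infty\epsilon_u(y)^2\,dy/y=\frac\pi2\|u\|^2$.
\item $R_0(\pm iy)u\to0$ and $\hat u(\pm iy)\to0$ as $y\to\infty$.
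\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $H(\pm iy)$ are invertible because $D(y)>0$. By \eqref{rank},
\[
R(z)=R_0(z)-R_0(z)\Gamma H(z)^{-1}\Gamma^{[*]}R_0(z),
\]
which is (a). Statements (b) and (c) follow from the Cauchy-Schwarz inequality, since
\[
\Bigl|\frac{\lambda_k}{\lambda_k-iy}-\frac{\lambda_k}{\lambda_k+iy}\Bigr|=2\kappa_k(y),\qquad
\Bigl|y\frac d{dy}\,\frac{\lambda_k}{\lambda_k-iy}\Bigr|=\kappa_k(y).
\]
Finally, $\int_0^\infty\kappa_k(y)\,dy/y=\pi/2$ gives (d), and dominated convergence gives (e).
\end{proof}

\section{One turning point}\label{sone}

Suppose that $A$ is uniformly positive and that the only turning point is $x_1\in(-1,1)$. For nonreal $z$, let $\psi$ be the continuous function with $\psi(x_1)=1$ which solves \eqref{sl} on both sides of $x_1$ and satisfies \eqref{bc}, with $\lambda=z$. Put
\[
m(z)=(p\psi')(x_1-)-(p\psi')(x_1+).
\]
For separated boundary conditions, $m$ is the sum of the Titchmarsh-Weyl functions of the two sides, taken with suitable signs.

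\begin{theorem}\label{tone}
If $n=1$, then $A$ has the expansion property.

In the case just described the means can be written down as follows. The function $V(Y)=\int_Y^\infty\re m(iy)\,y^{-2}\,dy$ is finite and strictly decreasing. Define $Y'>Y$ by $V(Y')=V(Y)/2$, and put
\begin{equation}\label{sigma}
\sigma_Y(\lambda)=\frac{2}{V(Y)}\int_Y^{Y'}\im\frac{m(iy)}{\lambda-iy}\,\frac{dy}{y}.
\end{equation}
Then for every $u\in\cK$ the series $\sum_\lambda\sigma_Y(\lambda)P_\lambda u$ converges unconditionally, and its sum tends to $u$ as $Y\to\infty$.
\end{theorem}

\begin{proof}
By Remark~\ref{rpos} and Lemma~\ref{ldec} we may assume Condition~\ref{cdec}. The functions $H$ and $D$ are now scalar. The proof has three parts.

\medskip\noindent{\bf 1.} We first construct a uniformly bounded family of averages of $R(\pm iy)$. Put
\[
V(Y)=\int_Y^\infty D(y)\frac{dy}y=\frac1Y+\sum_k|a_k|^2\arctan\frac{|\lambda_k|}{Y}.
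\]
Part 3 will show that this is a constant multiple of the function in the statement. Define $Y'$ by $V(Y')=V(Y)/2$. Since $s^2/(1+s^2)\le\arctan s$ for $s\ge0$, we have
\[
\sum_k\frac{\lambda_k^2}{\lambda_k^2+y^2}|a_k|^2\le V(Y)\qquad\text{for } y\ge Y.
\]
Consequently
\begin{equation}\label{bdV}
|\re H(iy)|\le V(Y),\qquad|\hat u(\pm iy)|\le V(Y)^{1/2}\|u\|\qquad\text{for } y\ge Y .
\end{equation}
Define
\[
Q_Y=\frac1{iV(Y)}\int_Y^{Y'}\bigl(H(iy)R(iy)-H(-iy)R(-iy)\bigr)\frac{dy}y,
\]
and let $Q_Y^0$ be the same expression with $R_0$ in place of $R$. On an eigenvector of $A$, respectively $A_0$, with eigenvalue $\lambda$, these operators act as multiplication by
\[
q_Y(\lambda)=\frac2{V(Y)}\int_Y^{Y'}\frac{\lambda^2D(y)+\lambda y\re H(iy)}{\lambda^2+y^2}\,\frac{dy}y .
\]
Now \eqref{bdV} and $\int_Y^{Y'}D(y)\,dy/y=V(Y)/2$ give
\begin{equation}\label{bdq}
|q_Y(\lambda)|\le\min\bigl\{1+\pi,\ \lambda^2/Y^2+2|\lambda|/Y\bigr\}.
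\end{equation}
In particular $\|Q_Y^0\|\le1+\pi$.

The factors $H(\pm iy)$ cancel the denominators in Lemma~\ref{lest}(a), so that
\[
[(Q_Y^0-Q_Y)u,v]=\frac1{iV(Y)}\int_Y^{Y'}\Bigl(\overline{\hat v(-iy)}\,\hat u(iy)-\overline{\hat v(iy)}\,\hat u(-iy)\Bigr)\frac{dy}y .
\]
By Lemma~\ref{lest}(b) and \eqref{bdV}, the modulus of the bracket is at most
\[
2\bigl(V(Y)D(y)\bigr)^{1/2}\bigl(\epsilon_u(y)\|v\|+\epsilon_v(y)\|u\|\bigr).
\]
The Cauchy-Schwarz inequality and Lemma~\ref{lest}(d) now yield $\|Q_Y^0-Q_Y\|\le2\sqrt\pi$. Hence $\|Q_Y\|\le1+\pi+2\sqrt\pi$ for all $Y$.

\medskip\noindent{\bf 2.} By \eqref{bdq}, $Q_Yu\to0$ as $Y\to\infty$ for every eigenvector $u$ of $A$. The eigenvectors are complete, so part 1 shows that $S_Y=I-Q_Y$ tends strongly to $I$.

The scalar weights in the definition of $Q_Y$ integrate to $1$. Thus $S_Y$ is the corresponding average of the operators $I-R(z)=-zTR(z)$, and it maps $\cK$ boundedly into $\cF$. By \eqref{Fexp},
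\[
S_Yu=\sum_\lambda\sigma_Y(\lambda)P_\lambda u,\qquad
\sigma_Y(\lambda)=\frac2{V(Y)}\int_Y^{Y'}\im\frac{-iyH(iy)}{\lambda-iy}\,\frac{dy}y,
\]
with unconditional convergence. The projections $\sum_{|\lambda|>\Lambda}P_\lambda$ are orthogonal in $(\cF,\fa)$ and tend strongly to zero there as $\Lambda\to\infty$. Since $\cF$ is compactly embedded in $\cK$, they tend to zero in norm as operators from $\cF$ to $\cK$. We can therefore truncate the series for $S_N$ to a finite sum with an error of norm less than $1/N$. This proves the expansion property.

\medskip\noindent{\bf 3.} It remains to identify $H$ when $A$ is the uniformly positive differential operator with an interior turning point $x_1$. Let $g=\Gamma1$, let $c\ne0$ be the value of its first component at $x_1$, and put $g_z=R_0(z)g$. Then $g_z-g=zT_0g_z\in\cF_0$. Hence $\fa(g_z,g)=1$, and $\fa(g_z,v)=z[g_z,v]$ for all $v\in\cF_0$. The latter says that the first component of $g_z$ is $c\psi$. Integration by parts gives
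\[
|c|^2m(z)=\fa(g_z,g)-z[g_z,g]=-zH(z).
\]
So $D(y)=|c|^2\re m(iy)/y$, and the multipliers of part 2 are those in \eqref{sigma}.
\end{proof}

\begin{example}
In \eqref{ex} the weight is odd, so $m(-z)=m(z)$ and $m(iy)$ is real and positive. The multipliers reduce to
\[
\sigma_Y(\lambda)=\frac2{V(Y)}\int_Y^{Y'}\frac{m(iy)}{\lambda^2+y^2}\,dy ,
\]
which lie between $0$ and $1$. They sum the expansion of every $f\in L_{2,|r|}$.
\end{example}

\section{Several turning points}\label{sseveral}

\begin{theorem}\label{tbound}
The defect of $A$ is at most $n-1$.
\end{theorem}

\begin{proof}
Again we may assume Condition~\ref{cdec}. Suppose that $\dim(\cL^S/\cL_S)\ge n$ for some $S$. Then there are $u_1,\dots,u_n\in\cL^S$ and $v_1,\dots,v_n\in\cK$ such that $[u_k,v_j]=\delta_{jk}$ and $[\cL_S,v_j]=0$. The vector $R(z)u_k-u_k=zTR(z)u_k$ belongs to $\cF\cap\cL^S$, and hence to $\cL_S$ by \eqref{Fexp}. Therefore $[R(z)u_k,v_j]=\delta_{jk}$.

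Let $F_\pm(y)$ and $G_\pm(y)$ be the $n\times n$ matrices with the columns $\hat u_k(\pm iy)$ and $\hat v_k(\pm iy)$. Let $C_\pm(y)$ have the entries $\delta_{jk}-[R_0(\pm iy)u_k,v_j]$. Lemma~\ref{lest}(a) becomes
\[
G_\mp^*H(\pm iy)^{-1}F_\pm=-C_\pm .
\]
By Lemma~\ref{lest}(e), $C_\pm(y)\to I$. So for large $y$ all these square matrices are invertible, $\|C_\pm^{-1}\|\le2$, and
\[
H(\pm iy)=-F_\pm C_\pm^{-1}G_\mp^* .
\]
Subtracting the two identities, we obtain
\begin{align*}
2iD&=F_-C_-^{-1}G_+^*-F_+C_+^{-1}G_-^*\\
&=(F_--F_+)C_-^{-1}G_+^*+F_+(C_-^{-1}-C_+^{-1})G_+^*+F_+C_+^{-1}(G_+-G_-)^* .
\end{align*}

Fix $\xi\ne0$ in $\nC^n$ and put
\[
d=(\xi^*D\xi)^{1/2},\qquad X=|F_+^*\xi|+|G_+^*\xi|,\qquad\epsilon^2=\sum_k(\epsilon_{u_k}^2+\epsilon_{v_k}^2).
\]
The last identity and Lemma~\ref{lest}(b),(c) give $d^2\le c_1(\epsilon dX+\epsilon^2X^2)$ for large $y$, with a constant $c_1$. Hence
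\[
d(y)\le c_2\,\epsilon(y)X(y).
\]
Since $d>0$, this shows that $X>0$. The function $X$ is locally Lipschitz, and the second estimate in Lemma~\ref{lest}(b) gives
\[
|yX'(y)|\le2\epsilon(y)d(y)\le2c_2\,\epsilon(y)^2X(y)
\]
for almost all large $y$. By Lemma~\ref{lest}(d), $\log X(y)$ has a finite limit as $y\to\infty$. But $X(y)\to0$ by Lemma~\ref{lest}(e). This contradiction proves the theorem.
\end{proof}

\section{Weights for which expansions fail}\label{sex}

Throughout this section $p=1$, $q=0$ and $\nu=0$. Most of the section is taken up by the proof of the following result.

\begin{theorem}\label{tex}
\begin{enumerate}[\rm(a)]
\item Let $n\ge2$ and $-1<x_1<\dots<x_n<1$. There is an integrable weight with exactly these turning points for which the Dirichlet problem has defect $n-1$.
\item There is an integrable weight with $x\,r(x)>0$ for which the antiperiodic problem $f(1)=-f(-1)$, $f'(1)=-f'(-1)$ has defect $1$.
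\end{enumerate}
\end{theorem}

Nearly cancelling masses on the two sides of a turning point are the usual obstruction to a Riesz basis \cite{AP,F}. In our construction, a function $\rho_k$ which is constant on such a pair of masses enters two eigenfunctions. The first belongs to the frequency at which the small net mass of the pair resonates, and the second to the much higher frequency at which the pair is resolved. With two turning points, the second frequency of one pair can be made to coincide with the first frequency of the next. This produces eigenfunctions close to $\rho_k-\rho_{k-1}$, a telescoping system of the kind familiar from abstract counterexamples to hereditary completeness.

At intermediate stages the weight will be a finite real measure $\varrho$. Let $\cV$ be the real space $H^1_0(-1,1)$ with the inner product $\cE(u,v)=\int u'v'$, and write $\cE(u)=\cE(u,u)$. The identity
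\[
\cE(T_\varrho u,v)=\int uv\,d\varrho
\]
defines a compact self-adjoint operator $T_\varrho$ in $\cV$. An \emph{eigenfunction for} $\varrho$ is a nonzero $u\in\cV$ with $-u''=\lambda u\varrho$, that is, $u=\lambda T_\varrho u$. It is determined by its initial slope, so all eigenvalues are simple. Since $\cV$ is compactly embedded in $C[-1,1]$, weak$^*$ convergence of a sequence of measures implies norm convergence of the operators $T_\varrho$.

\begin{lemma}\label{lstep}
Let the positive and negative parts of $\varrho$ have disjoint supports, and let $a\ne b$ be points of $(-1,1)$ outside these supports. Let $\alpha,\alpha'>0$, and let $c_-,c_+$ be real numbers of opposite signs with $\beta=c_-+c_+\ne0$. Put $\eta=-\beta/c_+$. Then there is a real sequence of numbers $\lambda$ with $|\lambda|\to\infty$, and for each of them a measure
\[
\varrho'=\varrho+c_-'\delta_{a-h}+c_+'\delta_{a+h}+\beta'\delta_b,\qquad h>0,
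\]
with an eigenfunction $u$ for the eigenvalue $\lambda$, such that $u(b)=\alpha'$ and, along the sequence,
\begin{gather*}
h\to0,\qquad c'_\pm\to c_\pm,\qquad\beta'\to0,\qquad\int u^2\,d|\varrho|\to0,\\
u(a-h)\to-\alpha,\qquad u(a+h)\to-\alpha(1+\eta).
\end{gather*}
The lemma remains true if everything referring to $a$, or everything referring to $b$, is deleted.
\end{lemma}

\begin{proof}
Let $\cV_0=\{v\in\cV:v(a)=v(b)=0\}$, let $T^0$ be the compression of $T_\varrho$ to $\cV_0$, and let $1/\lambda_j$ be its nonzero eigenvalues. For $N\ge1$ we can cut $(-1,1)$ at $O(N)$ points into open intervals of length and $|\varrho|$-measure at most $1/N$. Functions vanishing at the cuts satisfy $\int v^2d|\varrho|\le N^{-2}\cE(v)$. By the min-max principle, $O(\Lambda^{1/2})$ of the $\lambda_j$ lie in $[-\Lambda,\Lambda]$. So there is a sequence of numbers $\lambda$, of sign opposite to $\beta$ and with $|\lambda|\to\infty$, whose distance from $\{\lambda_j\}$ is at least a fixed multiple of $|\lambda|^{1/2}$. Along this sequence the operators $|\lambda|^{-1/2}(I-\lambda T^0)^{-1}$ are uniformly bounded. They tend to zero on each eigenvector of $T^0$, and hence strongly.

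Fix a piecewise linear function $\phi$ which vanishes at $\pm1$ and on the support of $\varrho$, is continuous except at $a$, and satisfies
\[
\phi(a-)=-\alpha,\qquad\phi(a+)=-\alpha(1+\eta),\qquad\phi(b)=\alpha'.
\]
Derivatives of functions with a jump at $a$ are taken pointwise. Let $\phi_0\in\cV_0$ represent the functional $w\mapsto\int\phi'w'$ on $\cV_0$. Put $v=-(I-\lambda T^0)^{-1}\phi_0$ and $\tilde u=\phi+v$. Then $\cE(v)=o(|\lambda|)$ and
\begin{equation}\label{weak}
\int\tilde u'w'=\lambda\int\tilde uw\,d\varrho=\lambda\int vw\,d\varrho\qquad\text{for } w\in\cV_0 .
\end{equation}
There is a Lipschitz function $\chi$ with $\chi\varrho=|\varrho|$. Taking $w=\chi v$ in \eqref{weak} gives $\int\tilde u^2d|\varrho|\to0$. Also by \eqref{weak}, $\tilde u$ is affine on fixed intervals on either side of $a$ and of $b$. Its slopes there are $o(|\lambda|^{1/2})$.

Now put $h=\beta/(2\lambda c_-c_+)$, which is positive. Let $u$ be $\tilde u$ with its graph over $[a-h,a+h]$ replaced by the chord. Then $u\in\cV$, the values $u(a\pm h)$ have the stated limits, and the slope $s_0$ of the chord satisfies
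\[
\frac{s_0}\lambda\to-\frac{\alpha\eta\,c_-c_+}{\beta}=\alpha c_- .
\]
We have $-u''=\lambda u\varrho'$ if we define
\[
c'_-=\frac{\tilde u'(a-)-s_0}{\lambda u(a-h)},\qquad
c'_+=\frac{s_0-\tilde u'(a+)}{\lambda u(a+h)},\qquad
\beta'=\frac{\tilde u'(b-)-\tilde u'(b+)}{\lambda\alpha'}.
\]
Since $1+\eta=-c_-/c_+$, these numbers tend to $c_-$, $c_+$ and $0$. The same proof applies when only one of the points $a,b$ is present; without $a$, the sign of $\lambda$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tex}]
We construct the weight for (a) in parts 1 and 2, find its defect in part 3, and prove (b) in part 4.

\medskip\noindent{\bf 1.} Put $s(x)=\sgn\prod_{i=1}^n(x-x_i)$ and $\varepsilon_k=4^{-k}$, and extend the list of turning points by $x_{k+n}=x_k$. For $k\ge n-1$ we shall construct a number $\tau_k>0$ and a measure
\[
\varrho_k=r_k\,dx+\sum_{j=k-n+2}^{k}\beta_j\delta_{x_j},
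\]
where $r_k$ is integrable, $sr_k\ge0$, and $r_k$ vanishes near every turning point. With each index $j\ge1$ go numbers $\mu_j>0$, $\alpha_j$ and $\beta_j$ such that
\begin{equation}\label{par}
\alpha_j=2^j\mu_j^{-1/2},\qquad0<|\beta_j|<\varepsilon_{j+n}\,\mu_j/\alpha_j .
\end{equation}
We start with $r_{n-1}=0$, $\tau_{n-1}=\mu_1=\dots=\mu_{n-1}=1/(10n)$, and any $\beta_1,\dots,\beta_{n-1}$ satisfying \eqref{par}.

Step $k\ge n$ is as follows. Put $l=k-n+1$, $a=x_l$, $b=x_k$ and $\mu_k=\tau_{k-1}$. Apply Lemma~\ref{lstep} with
\[
\varrho=\varrho_{k-1}-\beta_l\delta_a,\quad\alpha=\alpha_l,\quad\alpha'=\alpha_k,\quad c_+=s(a+)\mu_l,\quad c_-=\beta_l-c_+ .
\]
By \eqref{par}, $\alpha_l|\eta|<\varepsilon_k$. As $|\lambda|\to\infty$, the measures $\varrho'$ tend weakly$^*$ to $\varrho_{k-1}$. Also $u(x_j)\to0$ for $l<j<k$, because $\varrho$ has atoms at these points. Fix $\lambda=\zeta_k$ so far along the sequence that the measure $\varrho'_k$ and its eigenfunction $u_k$ have the following properties.
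\begin{enumerate}[(i)]
\item $\|T_{\varrho'_k}-T_{\varrho_{k-1}}\|<\tau_{k-1}$ and $|\beta'|<\varepsilon_{k+n}\mu_k/\alpha_k$.
\item $\int u_k^2|r_{k-1}|<\varepsilon_k^2$, $\ |u_k(a\pm h)+\alpha_l|<\varepsilon_k$, and $|u_k(x_j)|<\varepsilon_k$ for $l<j<k$.
\item The masses $c'_\pm$ have the signs $s(a\pm)$, and they satisfy $\mu_l<|c'_-|+|c'_+|<3\mu_l$ and $|c'_-+c'_+|<\varepsilon_k/\alpha_l$.
\item $2h<\min\{\tau_{k-1},\varepsilon_k/\alpha_l\}$, the interval $[a-2h,a+2h]$ lies in $(-1,1)$ and contains no other turning point, and $r_{k-1}$ vanishes on it.
\end{enumerate}
Next choose $\tau_k\le\tau_{k-1}/2$ so small that the following hold.
\begin{enumerate}[(i)]\setcounter{enumi}{4}
\item $8\tau_k\|u_k\|_\infty^2<\varepsilon_k^2$. Within distance $\tau_k$ of $b$ we have $|u_k-\alpha_k|<\varepsilon_k$, and within distance $\tau_k$ of $x_j$, $l<j<k$, we have $|u_k|<\varepsilon_k$.
\item Every measure $\varrho$ with $\|T_\varrho-T_{\varrho'_k}\|\le4\tau_k$ has an eigenfunction $w$ with $\|w-u_k\|_\infty<\varepsilon_k$, for an eigenvalue between $\zeta_k/2$ and $2\zeta_k$.
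\end{enumerate}
Property (vi) can be achieved because $1/\zeta_k$ is a simple isolated eigenvalue of $T_{\varrho'_k}$.

We obtain $\varrho_k$ from $\varrho'_k$ by three changes. First, spread the masses $c'_\pm$ uniformly over two short closed intervals about $a\pm h$. Their union $E_l$ is to lie in $[a-2h,a+2h]\setminus\{a\}$, with $|u_k+\alpha_l|<\varepsilon_k$ on $E_l$. Second, replace $\beta'$ by a nearby number $\beta_k$ satisfying \eqref{par}. Third, fix a neighborhood of the turning points of radius less than $\tau_k$. Wherever the density is still zero outside this neighborhood, set it equal to $\theta s$, with $0<2\theta<\tau_k$. We make all three changes so small that $\|T_{\varrho_k}-T_{\varrho'_k}\|<\tau_k$. This completes step $k$.

\medskip\noindent{\bf 2.} We have $r_k=r_{k-1}$ wherever $r_{k-1}\ne0$. So $r_k$ converges in $L_1$ to a function $r$ with $sr>0$ almost everywhere, and
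\[
\int|r|\le3\sum_{j\ge1}\mu_j+\sum_{k\ge n}\tau_k<1 .
\]
Since $\beta_j\to0$, the measures $\varrho_k$ tend to $r\,dx$, and $\|T_{r\,dx}-T_{\varrho'_k}\|\le2\sum_{j\ge k}\tau_j\le4\tau_k$. By (vi) there are eigenfunctions $w_k$ for $r$ with $\|w_k-u_k\|_\infty<\varepsilon_k$.

From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L_{2,|r|}$. Let $\rho_j$ be $\alpha_j$ times the characteristic function of $E_j$. The sets $E_j$ are disjoint, so the $\rho_j$ are orthogonal. By (iii) and \eqref{par}, $\|\rho_j\|\ge2^j$. By (iii) and (iv),
\begin{equation}\label{null}
[\rho_j,\phi]\to0\quad\text{as } j\to\infty,\text{ for every Lipschitz function }\phi .
\end{equation}
We claim that
\begin{equation}\label{tele}
w_k=\rho_k-\rho_{k-n+1}+f_k,\qquad\|f_k\|\le3\varepsilon_k,\qquad k\ge n .
\end{equation}
With $l=k-n+1$, split $\int|u_k-\rho_k+\rho_l|^2|r|$ into three parts. The set where $r_{k-1}\ne0$ contributes less than $\varepsilon_k^2$, by (ii). On $E_l\cup\dots\cup E_k$ we have $|u_k-\rho_k+\rho_l|<\varepsilon_k$. For $E_l$ this was arranged in step $k$, and for $l<j\le k$ it follows from (v), since $E_j$ is created at a later step and so lies within distance $\tau_k$ of $x_j$. The remaining set consists of the $E_j$ with $j>k$ and of the sets filled in by the third change in steps $k,k+1,\dots$. The integral of $|r|$ over it is at most $6\tau_k+2\tau_k$, so by (v) it contributes less than $\varepsilon_k^2$. Together with $\|w_k-u_k\|<\varepsilon_k$ this proves \eqref{tele}.

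\medskip\noindent{\bf 3.} Define an operator $U$ as the identity on the orthogonal complement of the $\rho_j$, and by
\[
U\rho_j=\rho_j-\sum_{i\ge1}f_{j+i(n-1)} .
\]
Then $\|U-I\|^2\le\sum_j4^{-j}\bigl(\sum_k\|f_k\|\bigr)^2<1$, so $U$ is boundedly invertible. By \eqref{tele},
\[
w_k=U(\rho_k-\rho_{k-n+1}).
\]
Let $S$ be the set of the eigenvalues belonging to the $w_k$. As all eigenvalues are simple, $\cL_S$ is the closed span of the $w_k$.

Let $\phi$ be an eigenfunction whose eigenvalue is not in $S$. Then $\phi$ is Lipschitz and $[w_k,\phi]=0$ for all $k$. Hence $[U\rho_j,\phi]=[U\rho_{j+i(n-1)},\phi]$ for every $i\ge1$. The right side tends to zero as $i\to\infty$, by \eqref{null} and because $\|U\rho_j-\rho_j\|\to0$. Therefore $U\rho_j\in\cL^S$ for every $j$.

For $1\le j\le n-1$ put
\[
g_j=\sum_{i\ge0}\frac{\rho_{j+i(n-1)}}{\|\rho_{j+i(n-1)}\|^2}.
\]
These series converge. Each $g_j$ is orthogonal to all $\rho_k-\rho_{k-n+1}$, and $\langle\rho_i,g_j\rangle=\delta_{ij}$ for $1\le i,j\le n-1$. So $U\rho_1,\dots,U\rho_{n-1}$ are linearly independent modulo $\cL_S$. The defect is at least $n-1$, and Theorem~\ref{tbound} gives equality.

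\medskip\noindent{\bf 4.} For (b), extend functions by $f(x+2)=-f(x)$ and measures periodically, and integrate over one period. Let $\cV$ be the space of antiperiodic functions which are locally in $H^1$. The form $\cE$ is still an inner product. Take $n=2$, with $x_1=0$ and $x_2=1$ modulo $2$, and $s(x)=\sgn x$ on $(-1,1)$. The only part of the preceding argument which needs attention is the simplicity of eigenvalues.

We first arrange that $\zeta_k$ is a simple eigenvalue for $\varrho'_k$. Keep $\lambda$ and $\tilde u$ fixed in the proof of Lemma~\ref{lstep}, vary $h$ slightly, and define $u$ and $c'_\pm$ by the same formulas. Let $I_0$ be a fixed interval about $a$ which contains $a\pm h$ in its interior, does not meet the support of $\varrho$, and on which $\tilde u\ne0$. If $\lambda$ is a double eigenvalue, then the monodromy matrix is $-I$. This determines the transfer matrix across $I_0$. The Cauchy data of $u$ at the ends of $I_0$ do not depend on $h$, so by reduction of order it also determines $\int_{I_0}u^{-2}$. This integral is a rational function of $h$, and its derivative at $h=0$ is
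\[
\frac1{\alpha^2}\Bigl(\frac2{1+\eta}-1-\frac1{(1+\eta)^2}\Bigr)=-\frac{\eta^2}{\alpha^2(1+\eta)^2}\ne0 .
\]
So only finitely many values of $h$ have to be avoided. We then take $\tau_k$ so small that the eigenvalue in (vi) is simple too. Parts 1--3 now apply without further change.
\end{proof}

The same construction shows that the means in Theorem~\ref{tone} cannot be replaced by any fixed summation method.

\begin{theorem}\label{tnomethod}
Let $\sigma_N:\nR\to\nC$ be functions such that $\sigma_N\to1$ uniformly on bounded sets, and $\sigma_N(\lambda)\to0$ as $|\lambda|\to\infty$ for each $N$. Then there is an integrable weight with $x\,r(x)>0$ for which the means $\sum_\lambda\sigma_N(\lambda)P_\lambda f$ of the Dirichlet problem, summed in order of increasing $|\lambda|$, fail to exist or to converge for some $f\in L_{2,|r|}$.
\end{theorem}

\begin{proof}
Carry out parts 1 and 2 of the previous proof with $n=2$, $x_1=0$ and $s=\sgn x$, omitting everything that refers to $x_2$. Thus the odd steps use Lemma~\ref{lstep} without $a$, the even steps use it without $b$, and $\rho_j=0$ for even $j$. After an odd step $k$, choose $N_k$ with $|\sigma_{N_k}(\lambda)|>2/3$ for $|\lambda|\le2|\zeta_k|$. In step $k+1$ take $|\zeta_{k+1}|$ so large that $|\sigma_{N_k}(\lambda)|<1/3$ for $|\lambda|\ge|\zeta_{k+1}|/2$.

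For odd $k\ge3$, \eqref{tele} reads $w_k=\rho_k+f_k$ and $w_{k+1}=-\rho_k+f_{k+1}$. Hence $\|w_k+w_{k+1}\|\le1$, whereas the mean of $w_k+w_{k+1}$ with index $N_k$ has norm at least
\[
\tfrac23\|w_k\|-\tfrac13\|w_{k+1}\|\ge\tfrac13\,2^k-1 .
\]
The assertion follows from the uniform boundedness principle.
\end{proof}

\begin{remark}
The substitution $t=\int_0^x|r|$ turns the examples of this section into problems with $|r|=1$ and an integrable coefficient $1/p$. So the same phenomena occur in an unweighted $L_2$ space. With $p=1$, we do not know whether the weights in Theorem~\ref{tex} can be chosen bounded.
\end{remark}

We finish by returning to the problems studied in \cite{BC3}, where $x\,r(x)>0$ and $\nu=2$. Call the boundary conditions \emph{exceptional} if, after row reduction, exactly one row of $\M N$ involves no derivatives, and that row is $[\,u\ \ v\ \ 0\ \ 0\,]$ with $uv\ne0$.

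\begin{corollary}\label{cbc}
Let $x\,r(x)>0$ and $\nu=2$. If the boundary conditions are not exceptional, then $A$ has the expansion property for all coefficients $p,q,r$. If they are exceptional, then the defect is at most $1$, and $A$ has the expansion property whenever $p$ and $r$ satisfy the condition at $0$ of \cite[Condition~3.5]{BC3}.
\end{corollary}

\begin{proof}
By the list of form domains in \cite[Section~2]{BC3}, the space $\cZ_0$ is $\nC^2$, $\{0\}$, or $\{\xi:u\xi_1+v\xi_2=0\}$. So $n=2$ in the exceptional case and $n=1$ otherwise, and Theorems~\ref{tone} and~\ref{tbound} give all but the last statement.

For the last statement, assume by Remark~\ref{rpos} that $A$ is uniformly positive. Define $\cF_0$ as in Lemma~\ref{ldec}, but without the requirement $f(0)=0$. Then $\cF_0$ has codimension $1$, and $\cG$ is the form domain of the Dirichlet problem. Under the condition at $0$, \cite[Theorem~3.6]{BC3} provides a bounded, boundedly invertible, positive operator in $L_{2,r}$ which preserves $\cF_{\max}$ and acts as multiplication by $\sgn r$ near $\pm1$. It preserves $\cG$, so by Theorem~\ref{W} the Dirichlet problem with $q=0$ has a Riesz basis of eigenfunctions. Multiplying each of them by the sign of its eigenvalue defines a fundamental symmetry which leaves $\cG$ invariant. Thus Condition~\ref{cdec} holds with codimension $1$, and parts 1 and 2 of the proof of Theorem~\ref{tone} apply.
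\end{proof}

\end{document}
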